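\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\QQ{\overline{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\fg{{\mathfrak g}}
\def\oU{\overline{U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\SL}{SL}

\title[Kawaguchi--Silverman conjecture and tangent sheaves]
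{Kawaguchi--Silverman conjecture for endomorphisms on varieties with pseudo-effective tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kawaguchi--Silverman conjecture is true for every surjective endomorphism of a normal projective variety whose tangent sheaf is pseudo-effective. The variety need not carry an int-amplified endomorphism, and its singularities are arbitrary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f$ be a surjective endomorphism of a normal projective variety $X$ over $\QQ$. The degrees of the iterates of $f$ grow at a rate $\delta_f$, the dynamical degree. The heights along the orbit of a point $x$ grow at a rate $\alpha_f(x)\le\delta_f$, the arithmetic degree. The Kawaguchi--Silverman conjecture (KSC) predicts that the two rates agree when the orbit is Zariski dense \cite{ks3}.

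KSC is known for abelian varieties \cite{ks1,sil}, for Mori dream spaces \cite{ma}, for non-invertible endomorphisms of smooth threefolds \cite{mz3}, and when the first dynamical degree exceeds the second \cite{sxy}. Matsuzawa and Yoshikawa \cite{my} proved it for smooth rationally connected varieties that admit an int-amplified endomorphism, that is, an endomorphism $\Phi$ with $\Phi^*H-H$ ample for some ample $H$. Meng and Zhong \cite{mzg} extended their theorem to all $\Q$-factorial klt varieties admitting such a $\Phi$. Both proofs use $\Phi$ to make the minimal model program equivariant.

The existence of $\Phi$ is a severe restriction. One of its consequences, found by Matsumura and Zhong \cite{maz}, is that the tangent sheaf is pseudo-effective (Definition \ref{def:psef}). Our main theorem says that this consequence alone suffices.

\begin{thm}\label{main}
Let $X$ be a normal projective variety over $\QQ$ with pseudo-effective tangent sheaf, and let $f$ be any surjective endomorphism of $X$. Fix a number field $k$ over which both are defined. Then for every $e\ge1$ the set
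\[
\{x\in X(\QQ)\mid [k(x):k]\le e,\ \alpha_f(x)<\delta_f\}
\]
is not Zariski dense. In particular, $\alpha_f(x)=\delta_f$ whenever the orbit of $x$ is Zariski dense.
\end{thm}

The first assertion is the non-density conjecture of \cite{mmsz} for these varieties. It comes from the following geometric statement.

\begin{thm}\label{geom}
Let $X$ be a normal complex projective variety with pseudo-effective tangent sheaf, and let $f$ be a surjective endomorphism with $\delta_f>1$. After $f$ is replaced by an iterate, it lifts to a normal finite cover $\widetilde X$ of $X$, and there is an equivariant dominant rational map $\widetilde X\dashrightarrow Y$ to a normal projective variety of positive dimension with an endomorphism $g$, such that one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is an abelian variety and $\delta_g=\delta_f$.
\item[(b)] Every eigenvalue of $g^*$ on $N^1(Y)$ has modulus $\delta_f$.
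\end{enumerate}
\end{thm}

\begin{rmk}
By \cite[Theorem 1.1]{maz} (see also Remark \ref{rmk:intamp}), Theorem \ref{main} contains the main theorems of \cite{my,mzg}. It also applies to all almost homogeneous varieties, such as the blow-up of $\P^n$ along any smooth subvariety of a hyperplane, and to all manifolds with nef tangent bundle. The hypothesis passes to products and to normal images under finite morphisms.

The class is strictly larger already among smooth rationally connected varieties. Those with an int-amplified endomorphism are of Fano type \cite{yos}, whereas those with pseudo-effective tangent bundle need not be of Fano type and need not be almost homogeneous \cite[\S1.3]{maz}. We do not know how to remove the positivity hypothesis altogether, even for rationally connected varieties.
\end{rmk}

The proof does not use the minimal model program. A nef eigendivisor determines a movable curve class $\gamma$. If some pencil has $\gamma$-degree zero, we obtain (b). This step is a variant of the dynamical Iitaka fibration of \cite{mz3}. Otherwise the degree zero quotient of the tangent sheaf, suitably modified along the ramification, is pseudo-effective and has trivial first Chern class outside a rigid divisor. We show that it is flat there, and we integrate its sections to an algebraic group action.

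On projective varieties with mild singularities, flatness results of this kind are known \cite{hp,him}. Meng and Zhong \cite{mzg} combined such a result with the structure theorem of \cite{dlb} to treat totally invariant ramification. In our setting the rigid divisor is not known to be contractible or to have log canonical singularities, so we have to work on its complement.

In \S\ref{sec:deg} we collect facts on degrees and deduce Theorem \ref{main} from Theorem \ref{geom}. In \S\ref{sec:psef} we state the results on positivity that we quote. The flatness and integration theorems are proved in \S\ref{sec:flat}, which involves no dynamics. Theorem \ref{geom} is proved in \S\ref{sec:proof}.

\vspace{12pt}
{\bf Notation and Terminology.}
\begin{itemize}
\item The ground field is $\C$, except in \S\ref{sub:arith}.
\item An open subset is \emph{big} if its complement has codimension at least two. Tensor operations and pull-backs of reflexive sheaves are followed by the reflexive hull.
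\item $N^1(X)$ is the space of $\R$-Cartier divisors modulo numerical equivalence. We fix a norm on it.
\item A vector bundle on an abelian variety $A$ is \emph{homogeneous} if it is an iterated extension of elements of $\Pic^0(A)$. We allow $A$ to be a point.
\item The irregularity and the Albanese variety of a variety are those of a smooth projective model.
\end{itemize}

\section{Dynamical and arithmetic degrees}\label{sec:deg}

\subsection{Dynamical degrees}

Let $X$ be a normal projective variety of dimension $d$ with a very ample divisor $H$, and let $\widehat X\to X$ be a resolution. Let $V(X)$ be the quotient of $N^1(\widehat X)$ by the span of the exceptional divisors. This is the space of $\R$-Weil divisors on $X$ modulo algebraic equivalence. The \emph{pseudo-effective} cone and the \emph{movable} cone of $V(X)$ are the closed cones generated by effective divisors and by linear systems without fixed components, respectively.

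An effective divisor $G$ is contained in a member of $|(\deg G)H|$, so its strict transform has norm $O(\deg G)$. Hence degree and norm are comparable on the pseudo-effective cone, and pseudo-effective classes lift to pseudo-effective classes on $\widehat X$. By the divisorial Zariski decomposition \cite{bou}, each such class is the sum of a movable class and an effective $\R$-divisor.

\begin{lem}\label{siu}
Let $P$ be a nef class and $H'$ a nef and big class. Suppose $P^jH'^{\,d-j}>0=P^{j+1}H'^{\,d-j-1}$, where $1\le j<d$. If $M$ is movable and $MP^jH'^{\,d-j-1}=0$, then $cP-M$ is pseudo-effective for some $c>0$.
\end{lem}
\begin{proof}
For nef and big $L$, the class $d\,(ML^{d-1})L-(L^d)M$ is pseudo-effective. For a linear system $M$ this is Siu's inequality \cite[Theorem 2.2.15]{laz} on a resolution of the base locus, and the general case follows by taking limits. Put $L=H'+tP$. Then $L^d\asymp t^j$ and $ML^{d-1}=O(t^{j-1})$. Divide by $t^j$ and let $t\to\infty$.
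\end{proof}

A surjective endomorphism $f$ of $X$ is finite. The pull-back $f^*$ is an automorphism of $V(X)$ and of its pseudo-effective cone, with inverse $f_*/\deg f$. The dynamical degree
\[
\delta_f=\lim_{n\to\infty}\big((f^n)^*H\cdot H^{d-1}\big)^{1/n}
\]
is the spectral radius of $f^*$ on $V(X)$ and on $N^1(X)$.

A \emph{factor} is a field $\C\subset F\subset\C(X)$ that is algebraically closed in $\C(X)$ and satisfies $f^*F\subset F$. Every factor has a normal projective model $Y$ on which $f$ induces an endomorphism $g$, namely the Chow reduction (\cite[Theorem 4.19]{nak}, \cite[Theorem 7.2]{mz}). We put $\delta(F)=\delta_g$, and $\delta(\C)=1$. Pull-back through the graph of $p\colon X\dashrightarrow Y$ gives an equivariant map $p^*\colon N^1(Y)\to V(X)$, with $\|p^*L\|\asymp\|L\|$ for nef $L$. The \emph{product formula} \cite{dn} says that $\delta_f$ is the maximum of $\delta(F)$ and the first relative dynamical degree, which is the growth rate of the degrees along the fibers of $p$.

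We use the following observation twice. Let $S$ be a finite set of prime divisors that contains every component of $f^{-1}(P)$ for each $P\in S$. Distinct members have no common component in their preimages, so $f^{-1}$ permutes $S$. After iterating $f$, we therefore have $f^*P=a_PP$ with $a_P\in\Z_{>0}$ for all $P\in S$.

\begin{lem}\label{monomial}
Let $F_0\subset F_1$ be factors with $\delta(F_0)<\delta(F_1)=\delta_f$. Suppose that $F_1=F_0(u_1,\dots,u_r)$ is purely transcendental and that $f^*u^m\in F_0^\times u^{\phi(m)}$ for all $m\in\Z^r$, where $\phi$ is an endomorphism of $\Z^r$. Then, after iterating $f$, there is a non-constant $w\in F_1$ with $f^*w\in\C^\times w^{\delta_f}$.
\end{lem}
\begin{proof}
Choose normal projective models with endomorphisms and an equivariant morphism $Y_1\to Y_0$. Let $\Delta_m$ be the horizontal part of $\dv(u^m)$ on $Y_1$. The map $m\mapsto\Delta_m$ is injective and $f^*\Delta_m=\Delta_{\phi(m)}$. By the observation above, after iteration $\phi$ is diagonalizable with positive integer eigenvalues. By the product formula the largest one is $\delta=\delta_f$. So $f^*\Delta=\delta\Delta$ for some $\Delta=\Delta_m\ne0$.

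The divisor $\Delta$ is linearly equivalent to a vertical divisor. Each vertical prime divisor is contained in the pull-back of an ample divisor on $Y_0$, so its pull-backs grow at rate at most $\delta(F_0)$. Hence $\Delta=0$ in $V(Y_1)$. A multiple of $\Delta$ then defines a point of $\Pic^0$ of a resolution, and this point is killed by $f^*-\delta$. The eigenvalues of $f^*$ on $H^1$ have modulus at most $\sqrt\delta$, so $f^*-\delta$ is an isogeny. Thus a multiple of $\Delta$ is the divisor of a function $w$, which has the required property.
\end{proof}

\subsection{Arithmetic degrees}\label{sub:arith}

Let $X$ and $f$ be defined over $\QQ$, and let $h_H\ge1$ be a height attached to $H$. The limit
\[
\alpha_f(x)=\lim_{n\to\infty}h_H(f^n(x))^{1/n}
\]
exists, is independent of $H$, and is at most $\delta_f$ \cite{ks1}. It is constant along orbits, it is unchanged by lifting to a finite cover, and $\alpha_{f^n}=\alpha_f^n$.

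\begin{prop}\label{reduce}
Theorem \ref{geom} implies Theorem \ref{main}.
\end{prop}
\begin{proof}
We may assume $\delta=\delta_f>1$. Apply Theorem \ref{geom} to $X_\C$, spread out the resulting data over a $\QQ$-variety, and specialize at a general $\QQ$-point. Conditions (a) and (b) persist. Indeed, for ample $L$ on $Y$, the spectral radii of $g^*$ and of its inverse are the growth rates of
\[
(g^n)^*L\cdot L^{\dim Y-1}\quad\text{and}\quad L\cdot((g^n)^*L)^{\dim Y-1}/\deg g^n,
\]
and these numbers are constant in flat families. So everything is defined over $\QQ$. Points of bounded degree lift to points of bounded degree, so we may assume $\widetilde X=X$.

Let $X^\circ$ be the domain of definition of $p\colon X\dashrightarrow Y$. By normality and going-down, a rational function $u$ is regular at $f(x)$ as soon as $f^*u$ is regular at $x$. Since $pf=gp$, this gives $f(X^\circ)\subset X^\circ$. On $X^\circ$ we have $h_L\circ p=O(h_H)$, and therefore $\alpha_f(x)\ge\alpha_g(p(x))$. It remains to prove the non-density statement for $g$.

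In case (a) it is proved in \cite{mmsz}. In case (b), fix $1<\lambda<\delta$. For large $n$ the class $(g^n)^*L-\lambda^nL$ is ample, so $h_L\circ g^n\ge\lambda^nh_L-O(1)$. Thus preperiodic points have bounded height, and those of bounded degree are finite in number. Any other orbit has unbounded height by Northcott's theorem, so its arithmetic degree is at least $\lambda$. Let $\lambda\to\delta$.
\end{proof}

\section{Pseudo-effective sheaves}\label{sec:psef}

This section lists known results in the form in which we use them.

\begin{defn}\label{def:psef}
Let $W$ be a normal quasi-projective variety with an ample divisor $H$. A reflexive sheaf $\cE$ on $W$ is \emph{pseudo-effective} if for every $a>0$ there is $b>0$ such that $\Sym^{ab}\cE\otimes\cO(bH)$ is generated at the generic point by its sections over $W$. The same definition applies to a formal twist $\cE\langle M\rangle$ by a $\Q$-divisor.
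\end{defn}

This is Viehweg's weak positivity at the generic point (see \cite[\S1]{vie1}, \cite[\S2.3]{vie2}, \cite[\S2.2]{maz}). It does not depend on $H$. It is preserved by restriction to open subsets, by tensor, symmetric and exterior powers, and by generically surjective maps. It can be tested after pull-back by a finite surjective morphism. Finally, if $\cE\langle\varepsilon M\rangle$ is pseudo-effective for arbitrarily small $\varepsilon>0$, then so is $\cE$.

\begin{rmk}\label{rmk:intamp}
Let $\Phi$ be an int-amplified endomorphism of $X$, and choose $c$ such that $T_X\langle cH\rangle$ is pseudo-effective. Given $\varepsilon>0$, the divisor $(\Phi^n)^*(\varepsilon H)-cH$ is ample for large $n$. The differential $T_X\to(\Phi^n)^*T_X$ then shows that $(\Phi^n)^*(T_X\langle\varepsilon H\rangle)$ is pseudo-effective. Hence $T_X$ is pseudo-effective. This is the algebraic form of the argument in \cite{maz}.
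\end{rmk}

Let $\gamma$ be a real curve class on a smooth projective variety that is non-negative on effective divisors. Slopes with respect to $\gamma$ admit Harder--Narasimhan filtrations, which are compatible with tensor products and finite covers \cite{gkp,cp}.

\begin{thm}[{Campana--P\u aun \cite{cp}}]\label{CP}
The part of the Harder--Narasimhan filtration of the tangent bundle that has positive slopes is a foliation with algebraic leaves.
\end{thm}

A singular Hermitian metric on a vector bundle is \emph{positively curved} if the logarithm of the dual norm is plurisubharmonic on the total space of the dual bundle. The determinant of such a metric has a closed positive curvature current.

\begin{thm}\label{metric}\
\begin{enumerate}
\item \textup{(\cite[Theorem 21.1]{hps})} Let $\tau\colon P\to W$ be a surjective projective morphism of complex manifolds, and let $(L,h)$ be a line bundle with a singular metric of semipositive curvature. Then the $L^2$ metric on $\tau_*(K_{P/W}\otimes L\otimes\mathcal J(h))$ is positively curved.
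\item \textup{(\cite[Theorem 1.6]{rau}, \cite[\S5]{cap})} A positively curved metric is smooth and flat on any open set on which the curvature of its determinant vanishes.
\end{enumerate}
\end{thm}

A smooth quasi-projective variety $W$ is \emph{special} if it has no fibration whose orbifold base is of log general type and positive dimension. Such a fibration gives a rank one subsheaf $\mathcal L\subset\Omega_W^p$ with $h^0(W,\mathcal L^m)\ge2$ for some $m$ \cite{cam,cam2}.

\begin{thm}[{Cadorel--Deng--Yamanoi \cite{cdy}; Campana \cite{cam}}]\label{special}
If $W$ is special, every complex linear representation of $\pi_1(W)$ has virtually nilpotent image. If $W$ is also projective, the image is virtually abelian.
\end{thm}

In particular, unitary representations of $\pi_1(W)$ have virtually abelian image.

\section{Flatness Theorem}\label{sec:flat}

\subsection{Exceptional boundaries}

\begin{defn}
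Let $U=\oU\setminus B$, where $\oU$ is smooth projective and $B=\sum B_i$ is a simple normal crossing divisor. We say that $U$ has \emph{exceptional boundary} if no non-zero effective $\R$-divisor supported on $B$ has movable class. We write $N^1(U)$ for the quotient of $N^1(\oU)$ by the span of the $B_i$. A \emph{cover} of $U$ is a connected finite \'etale cover of a big open subset of $U$.
\end{defn}

A cover again has exceptional boundary. Indeed, compactify it over $\oU$. A movable effective divisor supported on its boundary has movable push-forward supported on $B$. So it is exceptional over the Stein factorization, and it vanishes by the negativity lemma.

The $B_i$ form an exceptional family in the sense of Boucksom \cite[\S3]{bou}. Thus their classes are linearly independent. Moreover, an effective $\R$-divisor supported on $B$ is its own negative part, and it is the only closed positive current in its class.

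\begin{lem}\label{poles}
Let $U$ have exceptional boundary and dimension $d$.
\begin{enumerate}
\item Let $T$ be a closed positive $(1,1)$-current and $\beta$ a pseudo-effective class on $\oU$. If $\{T\}+\beta$ lies in the span of the $B_i$, then $T$ is supported on $B$.
\item There is a constant $C$ such that, for every line bundle $M$ on $\oU$ and every non-zero $s\in H^0(U,M)$, we have $|\ord_{B_i}s|\le C\|M\|$. Consequently $h^0(U,M)=O(1+\|M\|^d)$ and $\cO(U)=\C$.
\item If $\cE$ is a vector bundle on $\oU$ and $\cE|_U$ is pseudo-effective, then $\cE(cB)$ is pseudo-effective on $\oU$ for large $c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Add to $T$ a positive current in $\beta$ and a large multiple of $B$, and use uniqueness.

(2) If not, after rescaling there are effective $\R$-divisors containing no $B_i$ whose classes converge to $\sum r_iB_i$ with $\max|r_i|=1$. This limit is pseudo-effective, so $r_i\ge0$ by uniqueness, and $r_i$ is its minimal multiplicity along $B_i$. Minimal multiplicities are lower semicontinuous \cite[\S3]{bou}, so every $r_i$ is zero, a contradiction.

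(3) Embed $\cE$ as a subbundle of a direct sum of copies of one line bundle. By (2), sections of $\Sym^{ab}\cE\otimes\cO(bH)$ over $U$ have poles of order $O(ab)$ along $B$.
\end{proof}

By (1) and (3), we obtain the following principle.
\begin{equation}\label{nozero}
\parbox{0.84\textwidth}{If $\mathcal L$ is a pseudo-effective line bundle on $U$ and $G$ is an effective divisor on $U$ with $c_1(\mathcal L)+G=0$ in $N^1(U)$, then $G=0$.}
\end{equation}

\emph{For the rest of this section, $U$ has exceptional boundary and $T_U$ is pseudo-effective.} Both conditions pass to covers. Let $\pi\colon\oU\to A$ be the Albanese morphism, and let $\Theta$ be an effective ample divisor on $A$. Recall that if $\cH$ is homogeneous, then $\cH(3\Theta)$ is globally generated and $h^0(\cH(\Theta))\ge\operatorname{rk}\cH$.

\begin{lem}\label{alb}\
\begin{enumerate}
\item $U$ and $\oU$ are special, and $H_1(U,\Z)/\mathrm{torsion}=H_1(A,\Z)$.
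\item $\pi$ is surjective with connected fibers and is smooth on a big open subset of $U$. Every prime divisor of $A$ is dominated by a prime divisor of $U$.
\item $H^0(U,\pi^*\cH)=H^0(A,\cH)$ for every homogeneous bundle $\cH$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\mathcal L\subset\Omega_U^p$ is a line bundle, then $\mathcal L^{-1}$ is pseudo-effective. By \eqref{nozero}, a non-zero section of $\mathcal L^m$ has no zeros, so $h^0(U,\mathcal L^m)\le1$. This gives specialness. The statement on $H_1$ holds because the classes of the $B_i$ are independent.

Choose a maximal generically independent set of $1$-forms on $\oU$. Their exterior product has no zeros in codimension one on $U$. Any other $1$-form is therefore a combination of them with coefficients in $\cO(U)=\C$. Hence $\pi$ is smooth on a big open subset of $U$, and in particular it is surjective. The Stein factorization of $\pi$ has Kodaira dimension zero by the first paragraph. So it is an abelian variety \cite{kaw} and equals $A$. The pull-back of a prime divisor of $A$ is nef, so it is not supported on $B$. Any of its components that meets $U$ dominates the given divisor, by smoothness.

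For (3), embed $\Sym^m\cH$ as a subbundle of a sum of copies of $\cO(3\Theta)$. If $s\in H^0(U,\pi^*\cH)$, Lemma \ref{poles}(2) bounds the poles of $s^m$ independently of $m$. So $s$ is regular on $\oU$ and descends to $A$.
\end{proof}

In particular, all covers of $U$ have irregularity at most $\dim U$.

\subsection{Flatness Theorem}

\begin{thm}\label{flat}
Let $\cV$ be a pseudo-effective reflexive sheaf on $U$ with $c_1(\cV)=0$ in $N^1(U)$. After $U$ is replaced by a cover, $\cV\simeq\pi^*\cH$ for a homogeneous bundle $\cH$ on $A$.
\end{thm}

We first produce flat line bundles inside $\cV$, and then control the extensions between them along the boundary.

\begin{lem}\label{line}
Let $\cV\ne0$ be as in Theorem \ref{flat}. After $U$ is replaced by a cover, there is a non-zero map $L|_U\to\cV$ with $L\in\Pic^0(\oU)$.
\end{lem}
\begin{proof}
A power of $\det\cV$ is the restriction of an element of $\Pic^0(\oU)$. After a cyclic cover, the same holds for $\det\cV$ itself. Shrinking $U$ in codimension two and blowing up, we may assume that $\cV$ extends to a vector bundle $\cW_0$ of rank $r$ on $\oU$. By Lemma \ref{poles}(3) we may take $\cW_0$ pseudo-effective. It suffices to find a non-zero map $L\to\cW:=\cW_0\otimes\det\cW_0$.

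Fix a K\"ahler form $\omega$ on $\oU$. For each $\varepsilon>0$, the sections in Definition \ref{def:psef} give a singular metric on $\cO_{\P(\cW_0)}(1)$ with curvature at least $-\varepsilon\omega$. This metric is smooth over a dense open subset of $\oU$. The direct image of $K_{\P(\cW_0)/\oU}\otimes\cO(r+1)$ is $\cW$. By Theorem \ref{metric}(1), applied locally on $\oU$, we get a singular Hermitian metric $h_\varepsilon$ on $\cW^*$ such that $\log h_\varepsilon(v,v)$ is $(r+1)\varepsilon\omega$-plurisubharmonic on the total space.

Fix a smooth metric $h_0$ on $\cW^*$. Scale $h_\varepsilon$ so that the function $\log(h_\varepsilon/h_0)$ on $\P(\cW)$ has supremum zero. By compactness of normalized quasi-plurisubharmonic functions, a subsequence converges in $L^1$ and almost everywhere as $\varepsilon\to0$. The limit corresponds to a plurisubharmonic function $\log h\not\equiv-\infty$ on the total space of $\cW^*$, with $h\le h_0$. On almost every fiber, $h$ is a non-zero positive semidefinite Hermitian form.

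Consider the multiplier ideal of $r\log h$ on $\P(\cW)$. It is coherent, and its restriction to almost every fiber is the multiplier ideal of the restricted function. The zero set of the latter is the projectivized kernel of $h$. Hence there is a saturated coherent subsheaf $\mathcal K\subsetneq\cW^*$ that equals $\ker h$ almost everywhere.

Put $\cS=(\cW^*/\mathcal K)^*\subset\cW$. On a big open subset of $\oU$ it is a subbundle, and $h$ induces a positively curved metric on it. The determinant of this metric has a closed positive curvature current in $c_1(\cS)$. The class $c_1(\cW/\cS)$ is pseudo-effective and $c_1(\cW)$ lies in the span of the $B_i$. So this current vanishes on $U$, by Lemma \ref{poles}(1). By Theorem \ref{metric}(2), $\cS$ is unitary flat on a big open subset of $U$.

By Lemma \ref{alb}(1) and Theorem \ref{special}, on a cover the monodromy of $\cS$ is a sum of characters of $H_1(A,\Z)$. We obtain $L\in\Pic^0(\oU)$ with its flat metric and a holomorphic isometric embedding $L|_U\to\cS$. Since $h\le h_0$, this map is bounded as a map to $\cW$ with a smooth metric. It therefore extends over $\oU$ and is algebraic.
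\end{proof}

\begin{lem}\label{extend}
Let $\cV$ be a pseudo-effective vector bundle on $U$. Suppose that it has a filtration by subbundles $\cV_j$ with $\cV_j/\cV_{j-1}\simeq L_j|_U$, where $L_1,\dots,L_r\in\Pic^0(\oU)$. Then $\cV$ extends to an iterated extension of the $L_j$ on $\oU$.
\end{lem}
\begin{proof}
Twisting by an element of $\Pic^0$, we may assume that $L_1\otimes\dots\otimes L_r$ is trivial. Let $H$ be ample on $\oU$. By Lemma \ref{poles}(2) there is an integer $C$ such that $|\ord_{B_i}s|\le Cn$ for every non-zero section $s$ over $U$ of a line bundle numerically equivalent to $nH$.

Fix a large $a$ and generically generating sections $\sigma_1,\dots,\sigma_n$ of $\Sym^{ab}\cV\otimes\cO(bH)$. Let $e_j$ be the section of $\bigwedge^j\cV\otimes(L_1\otimes\dots\otimes L_j)^{-1}$ given by the filtration. Let $\kappa$ be the completion of $\C(U)$ along a component $B_i$, with uniformizer $t$ and valuation ring $R$. Trivialize $H$ and the $L_j$ over $R$.

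After choosing a basis of $\cV_\kappa$ with determinant one, regard
\[
w=(t^{Cb}\sigma_1,\dots,t^{Cb}\sigma_n,e_1,\dots,e_{r-1})
\]
as a $\kappa$-point of a representation of $\SL_r$. Take a multihomogeneous invariant of total degree $l$ in the $\sigma$'s. Its value on $(\sigma,e)$ is a section over $U$ of a line bundle numerically equivalent to $lbH$. Hence all invariants of $w$ lie in $R$.

It follows that $w$ becomes integral in a basis of determinant one over some finite Galois extension $\kappa'$ of $\kappa$. This is the usual semistable reduction argument. The coordinates of the orbit map of $w$ generate an $R$-subalgebra of $\kappa[\SL_r]$. By the Reynolds operator its ring of invariants is $R$, so $t$ is not invertible in it. Its spectrum thus has a point over a finite extension of $R$ whose generic point lies in the orbit.

Now view the building of $\SL_r(\kappa')$ as the space of norms of determinant one on $\cV_{\kappa'}$. The norms with $\|w\|\le1$ form a non-empty, closed, convex, Galois-stable subset. It has a Galois-fixed point. The extension is tame, so this point comes from a norm on $\cV_\kappa$ \cite{pra}. Choose an orthogonal basis $v_1,\dots,v_r$ such that $v_j\in\cV_j$ projects to the generator of $L_j$, and write $\|v_j\|=|t|^{\epsilon_j}$. Put $s_j=\epsilon_1+\dots+\epsilon_j$. Then $s_r=0$, and $s_j\ge0$ because $\|e_j\|\le1$. In each $\sigma_l$, the coefficient of the monomial $v^I$ has order at least $-Cb-\sum I_j\epsilon_j$.

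For $j<r$, let $\rho$ be the rank of $\Sym^{ab}(\cV/\cV_j)$. Some $\rho$ of the $\sigma_l$ have non-zero determinant in this quotient. The order of that determinant along $B_i$ is at least $-\rho Cb+\rho\,ab\,s_j/(r-j)$, and it is at most $\rho Cb$. So $s_j\le2Cr/a$, and hence $|\epsilon_j|\le2Cr/a$ for all $j$. With respect to the lattice $\bigoplus Rv_j$, the $\sigma_l$ therefore have poles of order at most $(2r+1)Cb$.

These lattices, one for each $B_i$, define a reflexive extension $\overline\cV$ of $\cV$. The twist $\overline\cV\langle H'/a\rangle$ is pseudo-effective, where $H'=H+(2r+1)CB$ does not depend on $a$. By construction there are maps
\[
\textstyle\bigwedge^{r-j}\overline\cV\longrightarrow L_{j+1}\otimes\dots\otimes L_r .
\]
Suppose one of them vanishes at a point where $\overline\cV$ is locally free. Pseudo-effectivity then gives an effective $\Q$-divisor of degree $O(1/a)$ with multiplicity at least one at that point. This is impossible for large $a$.

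So $\overline\cV$ is an iterated extension of the $L_j$ on its locally free locus, whose complement has codimension at least three. Removing such a set does not change $H^1$ of a vector bundle. Hence the extensions extend to $\oU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Take $L\to\cV$ as in Lemma \ref{line}. The quotient of $\cV$ by the saturation of $L$ is pseudo-effective. By \eqref{nozero}, applied to its determinant, $L$ is already saturated. So the quotient has $c_1=0$, and by induction Lemma \ref{extend} applies on a cover.

The resulting bundle on $\oU$ has a flat holomorphic connection \cite[\S3]{sim}. By Theorem \ref{special}, after an \'etale cover of $\oU$ its monodromy group is abelian and torsion-free. The local system then comes from $A$, and it is an iterated extension of local systems of rank one.
\end{proof}

\subsection{Flatness and algebraic groups}

Put $K=\C(A)$. The vector fields in the next theorem may have arbitrary poles along $B$.

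\begin{thm}\label{group}
Assume that no cover of $U$ has larger irregularity than $U$. Let $K\subsetneq F\subset\C(U)$ be a field, and let $\cH$ be a homogeneous bundle on $A$. Suppose that the generic fiber of $\cH$ is identified with a Lie $K$-subalgebra $\fg\subset\Der_K(F)$ that spans $\Der_K(F)$ over $F$. Suppose also that, at the generic point of each prime divisor of $U$, the local sections of $\cH$ are induced by regular vector fields on $U$.

Then $F$ has a smooth projective model $Z$ over $K$ with a faithful action of a connected linear algebraic $K$-group $G$ such that $\fg\subset\Lie G$.
\end{thm}
\begin{proof}
\emph{Step 1: the formal flow is rational.} Let $\xi_1,\dots,\xi_r$ be a basis of $\fg$ with dual coordinates $s=(s_1,\dots,s_r)$. For $u\in F$ put
\[
\tilde u=\exp\Big(\sum s_i\xi_i\Big)u\in F[[s]].
\]
We claim that $\tilde u$ lies in the fraction field of $F\otimes_KK[[s]]$.

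Choose an effective divisor $M$ on $\oU$ that contains $\pi^*\Theta$ and the polar divisor of $u$. Let $V_{m,j}$ be the $\C$-space of forms of degree $j$ in $F[s]$ that are sections of $\pi^*\Sym^j\cH^*\otimes\cO(mM)$ over $U$. Put $r_j=\operatorname{rk}\Sym^j\cH$. For $m\ge1$ we have
\[
r_j\le\dim V_{m,j}\le Cm^{\dim U}r_j .
\]
The lower bound comes from sections on $A$. The upper bound comes from Lemma \ref{poles}(2) and a filtration by line bundles. Since $\Sym^j\cH\otimes\cO(3\Theta)$ is globally generated, the coefficients of all elements of all $V_{m,j}$, with $m$ fixed, lie in the $K$-span $W$ of $F\cap H^0(U,mM+3\pi^*\Theta)$. This space has finite dimension over $K$.

Put $\varphi_J(m)=\sum_{j<J}\dim V_{m,j}$. The two bounds show that some $m$ satisfies $\varphi_J(m+1)\le\frac32\varphi_J(m)$ for infinitely many $J$. For these $J$ consider the $\C$-linear map
\[
\Big(\bigoplus_{j<J}V_{m,j}\Big)^2\longrightarrow F[[s]]/(s)^J,\qquad(p,q)\longmapsto p+q\tilde u .
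\]
The lowest form of a non-zero element of the image lies in some $V_{m+1,j}$. To check this at a prime divisor $P$ of $U$, compute in a local frame of $\cH$. The derivations in this frame preserve $F\cap\cO_P$. If $u\in\cO_P$, then $\tilde u$ has regular coefficients and the assertion is clear. Otherwise multiply by $1/\tilde u$, which has regular coefficients and constant term $1/u$.

The image thus has dimension at most $\varphi_J(m+1)$. So the kernel has dimension at least $\varphi_J(m)/2\ge cJ^r$, with $c>0$.

Suppose the claim fails. Then $(p,q)\mapsto p+q\tilde u$ is injective on $(W\otimes_KK[[s]])^2$. It stays injective after composition with a suitable finite set of $K$-linear forms on $F$. By the Artin--Rees lemma, its kernel modulo $(s)^J$ consists of elements of order at least $J-O(1)$. The kernel above then has dimension $O(J^{r-1})$, a contradiction.

\emph{Step 2: the group.} Let $\Omega$ be the fraction field of $K[[s]]$, and choose a projective $K$-model of $F$. By Step 1, $u\mapsto\tilde u$ defines a birational self-map $\phi_s$ of this model over $\Omega$, with inverse $\phi_{-s}$. Composition is given by the Campbell--Hausdorff law, which we write $\phi_s\phi_t=\phi_{s*t}$.

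Let $G_0$ be the closure over $K$ of the graph of $\phi_s$, viewed as a point of the Hilbert scheme. Each of the pairs $(\phi_s,\phi_t)$, $(\phi_s,\phi_{s*t})$ and $(\phi_{s*t},\phi_t)$ is a generic point of $G_0\times G_0$. So composition is a birational group law on $G_0$. By Weil's regularization theorem \cite{wei}, the existence of projective equivariant models \cite{bri}, and equivariant resolution, we obtain a connected algebraic group $G$ acting faithfully on a smooth projective model $Z$, with $\phi_s\in G(\Omega)$. The logarithmic derivatives of $\phi_s$ in $s_1,\dots,s_r$ span $\fg\otimes\Omega$ and lie in $\Lie G\otimes\Omega$. Hence $\fg\subset\Lie G$.

\emph{Step 3: linearity.} By the Nishi--Matsumura theorem \cite{hmat}, it is enough to show that $Z$ has irregularity zero. Suppose it does not. Spread out $Z$ to a smooth family $(Z_y)$ over a dense open subset $A^\circ\subset A$ over which $\pi$ is smooth. A fixed polarization of $\oU$ induces a Hodge metric on $H^{1,0}(Z_y)\subset H^{1,0}(\pi^{-1}(y))$, which is the $L^2$ norm up to a constant. The dual bundle $\mathcal A$ is Griffiths seminegative.

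For $\xi\in\cH_y$ and $\theta\in H^{1,0}(Z_y)$, the function $\theta(\xi)$ is constant on $Z_y$. This defines a map $\cH\to\mathcal A$ over $A^\circ$. It is non-zero because $\fg$ spans the tangent spaces generically. It is also locally bounded near a general point of any prime divisor of $A$. Indeed, by Lemma \ref{alb}(2) there is a point of $U$ above it at which $\pi$ is smooth and the vector fields are regular. The mean value inequality on the fibers of a fixed polydisc around that point bounds $|\theta(\xi)|$ by a constant times $\|\theta\|$.

Filtering $\cH$, we get $L\in\Pic^0(A)$ and a non-zero map $L\to\mathcal A$ with the same boundedness. The logarithm of its norm, for the flat metric on $L$, is plurisubharmonic on $A^\circ$. It extends to $A$ and is therefore constant. By Griffiths' curvature formula, the local system $H^1(Z_y,\C)$ then has a subsystem of rank one whose monodromy is a character of $\pi_1(A)$.

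By Deligne \cite[4.2.8]{del}, a rank one complex subsystem of a polarizable integral variation of Hodge structure has finite monodromy. After base change by an isogeny of $A$, the first cohomology of the fibers of $\pi$ thus contains a non-zero invariant class. By the theorem of the fixed part \cite[4.1.1]{del}, the corresponding \'etale cover of $\oU$ has irregularity greater than $\dim A$. This contradicts our assumption.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $X$ and $f$ be as in Theorem \ref{geom}. Put $d=\dim X$ and $\delta=\delta_f$, and fix a very ample divisor $H$. By the Perron--Frobenius theorem there is a non-zero nef class $D\in N^1(X)$ with $f^*D=\delta D$. Let $\nu\ge1$ be its numerical dimension.

Suppose that $p\colon X\dashrightarrow Y$ is the model of a factor, with $\dim Y>0$, and that $cD-p^*L$ is pseudo-effective for some ample $L$. Then $(g^*)^{-n}L=O(\delta^{-n})$, so conclusion (b) holds. If $\nu=d$, this applies to $Y=X$. We therefore assume $\nu<d$ and put
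\[
\gamma=D^\nu H^{d-\nu-1}.
\]
This is a linear form on $V(X)$ that is non-negative on pseudo-effective classes, and $D\cdot\gamma=0$.

Call a pseudo-effective class $Q$ \emph{null} if $Q\cdot\gamma=0$. This condition does not depend on the ample class $H$. By the projection formula, $Q$ is null if and only if $f^*Q$ is null. By Lemma \ref{siu},
\begin{equation}\label{contract}
\parbox{0.84\textwidth}{if $M$ is movable and null, then $cD-M$ is pseudo-effective for some $c$, and hence $(f^*)^{-n}M\to0$.}
\end{equation}

The rational functions with null polar divisor form an $f^*$-stable field. It is algebraically closed in $\C(X)$, because the poles of a root of a monic polynomial are among the poles of the coefficients. So it is a factor, and ample divisors on its model pull back to movable null classes. If this factor is not $\C$, then (b) holds by \eqref{contract}. From now on we assume:
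\begin{equation}\tag{$\ast$}
\text{no non-constant rational function on $X$ has null polar divisor.}
\end{equation}

\begin{lem}\label{null}
Every null prime divisor $P$ satisfies $(f^n)^*P=aP$ for some $n,a\ge1$. Those with $a=1$ are finite in number. If $E$ is their union, then $U=X_{\rm reg}\setminus E$ has exceptional boundary.
\end{lem}
\begin{proof}
Let $X$, $f$ and $P$ be defined over a finitely generated field $k_0$. The components over $k_0$ of the divisors $f^{-n}(P)$ are null. By $(\ast)$ they are linearly independent in the class group of the model over $k_0$. That group is finitely generated, by the theorems of Mordell--Weil and N\'eron \cite{lan}. So there are finitely many such components, and the observation preceding Lemma \ref{monomial} gives the first assertion.

On any resolution of $X$, consider the exceptional divisors together with the strict transforms of finitely many null primes with $a=1$. Let $G$ be an effective divisor supported on them whose class is movable. Its image in $V(X)$ is movable, null and periodic under $f^*$, so it is zero by \eqref{contract}. Thus $G$ is exceptional, and $G=0$ by the negativity lemma. These divisors therefore form an exceptional family. In particular their classes are independent, which bounds their number.
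\end{proof}

We take slopes with respect to $\gamma$, pulled back to a resolution. Since $\gamma$ vanishes on $E$ and on all exceptional divisors, the slope of a sheaf depends only on its restriction to $U$. Let $\cF\subset T_X$ be the part of the Harder--Narasimhan filtration with positive slopes, possibly zero, and put $N=T_X/\cF$. Every torsion-free quotient of $T_X$ has pseudo-effective first Chern class. So $N$ is semistable of slope zero and $c_1(N)$ is null. By Theorem \ref{CP}, $\cF$ has algebraic leaves. Let $F\subset\C(X)$ be its field of first integrals.

\begin{prop}\label{leaf}
The field $F$ is a factor, and $\delta(F)=\delta$.
\end{prop}
\begin{proof}
The image of $T_X\to f^*N$ is a quotient of $T_X$, and its degree is at most $f^*c_1(N)\cdot\gamma=0$. So it is semistable of slope zero, and $\cF$ maps to zero in it. Hence $df(\cF)\subset f^*\cF$, and $F$ is a factor.

Let $r=\operatorname{rk}\cF$, which we may assume positive, and let $S$ be the closure of a general leaf. We show that $D$ is numerically trivial on $S$ by counting sections along the diagonal, as in \cite{bm}. Let $\Lambda\subset X\times X$ be the closure of the set of pairs of points on a common general leaf. It has dimension $d+r$. Let $L$ be an ample $\Q$-divisor with $L-H$ ample and $L\cdot\gamma\le2H\cdot\gamma$. The constants below do not depend on $L$, and $m$ is large and divisible.

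Over the big open set where $X$ and $\cF$ are regular, the local leaves form an analytic neighborhood of the diagonal. It has normal bundle $\cF$ and is Zariski dense in $\Lambda$. Taking leading terms along the diagonal gives
\[
h^0\big(\Lambda,m(\mathrm{pr}_1^*L+\mathrm{pr}_2^*L)\big)\le\sum_{k\ge0}h^0\big(X,\Sym^k\cF^*\otimes\cO(2mL)\big).
\]
Since $\cF$ has positive slopes, the terms with $k>C_1m$ vanish. Embed $\cF^*$ in $\cO(C_2H)^{\oplus r}$. The right side is then asymptotically at most $C_3m^{d+r}L^d$. Therefore
\[
(L^d)(L^r\cdot S)\le(\mathrm{pr}_1^*L+\mathrm{pr}_2^*L)^{d+r}\cdot\Lambda\le C_4L^d .
\]
Letting $L$ tend to $H+tD$, we get $(H+tD)^r\cdot S\le C_4$ for all $t>0$. Thus $D\cdot H^{r-1}\cdot S=0$. In particular $r<d$.

Let $p\colon X\dashrightarrow Y$ be the model of $F$, with an ample divisor $L_Y$. Apply Lemma \ref{siu} on the normalized graph of $p$, with $P$ the pull-back of $L_Y$ and $M$ the pull-back of $D$. It shows that $c\,p^*L_Y-D$ is pseudo-effective. Hence $\delta(F)\ge\delta$.
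\end{proof}

The determinant of $df\colon N\to f^*N$ vanishes along an effective divisor of class $f^*c_1(N)-c_1(N)$, which is null. By Lemma \ref{null}, after iterating $f$ this divisor is supported on a reduced null divisor $\Delta=\sum P_i$ with $f^*P_i=a_iP_i$. Let $\cN$ be the reflexive hull of the image of $T_X(-\log\Delta)\to N$. The proof of pseudo-effectivity below follows the idea used for int-amplified maps in \cite[\S4]{mzg}.

\begin{prop}\label{normal}
The differential of $f$ induces an isomorphism $\cN\simeq f^*\cN$. The sheaf $\cN|_U$ is pseudo-effective, and $c_1(\cN)=0$ in $N^1(U)$.
\end{prop}
\begin{proof}
At the generic point of $P_i$, the map $T_X(-\log\Delta)\to f^*T_X(-\log\Delta)$ is an isomorphism. It matches the saturated subsheaves defined by $\cF$. At the generic point of any other prime divisor, $N\to f^*N$ is an isomorphism. This proves the first assertion.

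There is a generically bijective map $N\to\cN(\Delta)$, so $\cN\langle\Delta\rangle$ is pseudo-effective. It is the pull-back of $\cN\langle\sum a_i^{-n}P_i\rangle$ by $f^n$, so the latter is pseudo-effective too. Every $P_i$ that meets $U$ has $a_i>1$. Letting $n\to\infty$, we see that $\cN|_U$ is pseudo-effective.

The null class $c_1(N)$ is the sum of a movable null class $M$ and an effective null divisor. Hence $c_1(\cN)=M+G$, where $G$ is a real combination of null primes. This class is fixed by $f^*$. Apply $(f^*)^{-n}$ with $n$ large and divisible. The term $M$ tends to zero by \eqref{contract}, and so do the components of $G$ outside $E$, by Lemma \ref{null}. Thus $c_1(\cN)$ lies in the span of the components of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
\emph{Step 1: the cover.} Since $f^{-1}(E)=E$, the map $f$ sends a big open subset of $U$ into $U$. It therefore induces an endomorphism of the finitely generated group $\pi_1(U)$. The intersection of the kernels of all homomorphisms from $\pi_1(U)$ to a fixed symmetric group has finite index, and it is preserved by every endomorphism. So every cover of $U$ is dominated by one to which $f$ lifts. The lift is an endomorphism of the normalization of $X$ in that cover.

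Passing to such a cover preserves the hypotheses of \S\ref{sec:flat}, the slopes of $\cF$ and $N$ up to a positive multiple, and the conclusions of Propositions \ref{leaf} and \ref{normal} over $U$. Here $F$ is replaced by its algebraic closure in the new function field. We keep the same notation on covers.

First pass to a cover of maximal irregularity. Further covers change the Albanese variety $A$ only by an isogeny. By Lemma \ref{alb}, $K=\C(A)$ is a factor, and $f$ induces an endomorphism $f_A$ of $A$. If $\delta(K)=\delta$, conclusion (a) holds. Assume $\delta(K)<\delta$. Since $\cF$ has positive slopes, it is tangent to the fibers of $\pi$. So $K\subsetneq F$.

\emph{Step 2: the group.} The map $\cN\to\pi^*T_A$ is generically surjective and its image is pseudo-effective on $U$. By \eqref{nozero} it is surjective in codimension one on $U$. Let $\cV$ be its kernel, so $c_1(\cV)=0$ in $N^1(U)$. A pseudo-effective sheaf $\cE$ of rank $l$ with $c_1=0$ has pseudo-effective dual, because $\cE^*=\bigwedge^{l-1}\cE\otimes(\det\cE)^{-1}$. So $\cN^*$, its quotient $\cV^*$, and finally $\cV$ are pseudo-effective on $U$. By Theorem \ref{flat}, we may assume $\cV=\pi^*\cH$ with $\cH$ homogeneous. Let $\fg$ be the generic fiber of $\cH$.

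On a big open subset of $U$, a local section $\xi$ of $\cH$ lifts locally to a vector field $\hat\xi$ tangent to $\Delta$. For $\eta$ in $\cF$, the class of $[\eta,\hat\xi]$ in $N$ is $\cO_U$-linear in $\eta$ and $\cO_A$-linear in $\xi$. It defines a map $\cF\to N\otimes\pi^*\cH^*$, which vanishes by slopes. So $\xi$ preserves first integrals, and $\fg\subset\Der_K(F)$. By construction $\fg$ spans $\Der_K(F)$ over $F$.

The bracket is an $\cO_A$-bilinear map and gives a homomorphism $\pi^*\bigwedge^2\cH\to\cV$. By Lemma \ref{alb}(3) it descends to $A$, so $\fg$ is a Lie algebra over $K$. For the same reason, the isomorphism $df\colon\cV\to f^*\cV$ descends to $\cH\simeq f_A^*\cH$.

Theorem \ref{group} now gives a smooth projective $K$-model $Z$ of $F$ and a connected linear group $G$ acting on it. Replace $G$ by the smallest algebraic subgroup whose Lie algebra contains $\fg$. It has a dense orbit in $Z$.

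\emph{Step 3: reduction to a torus.} Let a superscript $(n)$ denote base change by $(f_A^n)^*\colon K\to K$. The map $f^n$ induces a generically finite $K$-map $Z\dashrightarrow Z^{(n)}$ that carries $\fg$ onto $\fg^{(n)}$. Consider the identity component of the stabilizer of its graph in $G\times G^{(n)}$. It surjects onto both factors, by the minimality of $G$. Both kernels are finite, because the graph is generically finite over $Z$ and over $Z^{(n)}$. Hence $df^n$ identifies $\Lie G$ with $\Lie G^{(n)}$ through isogenies. In particular it preserves nilpotent elements.

Let $G'\subset G$ be the normal $K$-subgroup generated over $\overline K$ by the unipotent elements. The quotient $G/G'$ is a torus, and $F_1=F^{G'}$ is a factor. We claim that $\delta(F_1)=\delta$.

Embed $Z$ equivariantly in $\P^l$, and embed each $Z^{(n)}$ in $\P^l$ by base change. Over $\overline K$, a general $G'$-orbit is dominated by a map
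\[
\Psi(t_1,\dots,t_e)=\exp(t_1\eta_1)\cdots\exp(t_e\eta_e)\,z
\]
with nilpotent $\eta_i\in\Lie G$. The composite $f^n\circ\Psi$ has the same form, with nilpotent elements of $\Lie G^{(n)}$. So it is given by polynomials of degree at most $el$, for every $n$. The relative dynamical degree of $F$ over $F_1$ is therefore one. The claim follows from the product formula and Proposition \ref{leaf}.

\emph{Step 4: conclusion.} The field $F_1$ is the function field of a torsor under a quotient torus $T$ of $G/G'$. The map $f$ sends this torsor to its base change, equivariantly for an isogeny $T\to T^{(1)}$. Isogenous tori have the same splitting field. So $f_A^*$ extends to the splitting field $K'$ of $T$, and $f$ lifts to the normalization $\widetilde X$ of $X$ in $\C(X)\otimes_KK'$.

By Hilbert's Theorem 90, $F_1K'=K'(u_1,\dots,u_r)$, and $f^*$ sends monomials in the $u_i$ to monomials with coefficients in $K'$. We have $\delta(K')<\delta=\delta(F_1K')$. Lemma \ref{monomial} gives, after iteration, an equivariant dominant map $\widetilde X\dashrightarrow\P^1$ for which the induced endomorphism has degree $\delta_f$. This is conclusion (b).
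\end{proof}

Theorem \ref{main} follows by Proposition \ref{reduce}.

\end{document}
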